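# Root-n limit theorems for the empirical distribution function of devolatilized increments of Itô semimartingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the empirical distribution function of high-frequency increments, studentized within blocks of fixed size, satisfies a functional central limit theorem at the exact rate $\sqrt n$. The convergence is uniform on the real line, and the limit is free of drift, volatility and leverage. The result covers every activity index $1<\beta\le2$, general Itô semimartingale volatility, and residual jumps of activity up to $\beta/2$. This bound on the jumps is sharp. After a finite-dimensional correction, the theorem for $\beta=2$ extends to rough volatility with any Hurst index $H>0$. We also obtain a feasible $\sqrt n$ limit theory for the original statistic of Todorov and Tauchen (2014), under their assumptions.

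*Keywords:* Itô semimartingale, empirical process, Kolmogorov–Smirnov test, leverage effect, rough volatility, stable process.

## 1. Introduction

Consider a process observed at the times $0,1/n,\dots,1$ and given by
$$dX_t=b_t\,dt+\sigma_{t-}\,dS_t+dJ_t,\tag{1.1}$$
where $S$ is a stable process of index $\beta\in(1,2]$ and $J$ is a less active jump process. The case $\beta=2$ is the usual jump-diffusion. Over a short interval, the increments of $X$ resemble those of $S$ multiplied by an unknown constant.

Todorov and Tauchen [13] made this resemblance testable. They divide each increment by a volatility estimate formed over a block of $k_n$ increments, retain $m_n=o(k_n)$ increments per block, and prove a central limit theorem (CLT) for the resulting empirical c.d.f. Its rate is $\sqrt{nm_n/k_n}=o(\sqrt n)$, and it holds on compact sets. It requires $\beta=2$, finitely many jumps, and a volatility whose diffusion coefficients are themselves Itô semimartingales. They regard a feasible CLT at the rate $\sqrt n$ as unavailable, because the drift causes a bias of that order and cannot be estimated.

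We show that the rate $\sqrt n$ is attainable, and under much weaker conditions. The key observation is that, for a statistic symmetric in the increments of a block, leverage acts to first order only as a shift of location. Centering therefore removes drift and leverage together. This leads to a pivotal $\sqrt n$ CLT for all $\beta\in(1,2]$ under a sharp condition on $J$ (Theorems 1 and 3). A variant allows arbitrarily rough volatility (Theorem 2). The same cancellation gives the rate $\sqrt n$ for the statistic of [13] itself (Theorem 4).

The closest later work is that of Kong [6]. He proves weak convergence of an empirical process of devolatilized increments for a diffusion with jumps of finite variation, and shows that it explodes under infinite variation. Todorov [12] obtains the rate $\sqrt n$ for the cosine transform of self-normalized differenced increments, with residual activity strictly below $\beta/2$. Kong, Liu and Jing [7] use characteristic functions to test for a Brownian component at the rate $\sqrt n$, allowing jumps of infinite variation. These two papers concern smooth even functions of the increments rather than their c.d.f. Podolskij, Schmidt and Ziegel [10] study empirical processes for continuous semimartingales without devolatilizing, so their limits depend on $\sigma$. Blocks of fixed size appear in [8], [2] and [15]. We know of no earlier CLT for the c.d.f. of devolatilized increments when $\beta<2$ or when volatility is rough.

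Sections 2 and 3 give the assumptions and the statistic. Sections 4–7 contain the limit theory, Section 8 the resulting test, and Section 9 the proofs.

## 2. Setup

We work on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$. In (1.1), $S$ is a strictly $\beta$-stable $(\mathcal F_t)$-Lévy process with arbitrary skewness. When $\beta=2$, $S=W$ is a standard Brownian motion. The volatility is adapted and càdlàg, with $\sigma_t>0$ and $\sigma_{t-}>0$. The process $J$ is the sum of its jumps, and these may depend on $S$ and $\sigma$.

**Assumption A.**

- **A1.** $b$ is progressively measurable and locally bounded. If $\beta<2$, it is an Itô semimartingale with locally bounded characteristics.
- **A2.** $\sigma$ is an Itô semimartingale with locally bounded characteristics. Thus, possibly on an extension,
$$d\sigma_t=a_t\,dt+\eta_t\,dW_t+\eta'_t\,dW'_t+\text{jumps},$$
where $W,W'$ are independent Brownian motions and the jumps have compensator $\nu^\sigma_t(dx)\,dt$. The processes $a,\eta,\eta'$ and $\int(x^2\wedge1)\nu_t^\sigma(dx)$ are progressively measurable and locally bounded.
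- **A3.** The jumps of $J$ have compensator $\nu_t(dx)\,dt$, and $\int(|x|^{\beta/2}\wedge1)\nu_t(dx)$ is locally bounded.

No continuity of $\eta$ or $\eta'$ is required, and the jumps of $\sigma$ may have any activity. For $\beta=2$, A3 is the condition of finite variation. For $\beta<2$, the Lévy processes $(W,W')$ and $S$ are automatically independent.

The next assumption describes rough volatility.

**Assumption B.** We have $\beta=2$, and $b$ is adapted and càdlàg.

- **B1.** $\sigma_t=\varphi(R_t)$, where $\varphi$ is smooth and positive, and $R_t=R^0_t+\int_0^tg(t,s)\,d\mathbf W_s$ is a continuous vector process. Here $R^0$ is $\mathcal F_0$-measurable, $g$ is deterministic, and $\mathbf W$ is a Brownian motion with first coordinate $W$. For some $H\in(0,1/2]$ and all $m$, $\|R_t-R_s\|_m\le C_m|t-s|^H$.
- **B2.** $J_t=\int_0^t\!\int\delta^J(s,y)\,\mathfrak p(ds,dy)$, where $\mathfrak p$ is a Poisson measure with intensity $ds\,\Lambda(dy)$ and $\delta^J$ is predictable. Locally in time, $|\delta^J|\wedge1\le\Gamma(y)$ for a deterministic $\Gamma$ with $\int\Gamma\,d\Lambda<\infty$.

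For example, $\sigma$ may be the exponential of a fractional Brownian motion correlated with $W$.

The last assumption is the one used for the CLT in [13], with $\sigma$ taken positive.

**Assumption C.** We have $\beta=2$, A2 holds, and $b$ is adapted and càdlàg. The processes $\sigma,\eta,\eta'$ are Itô semimartingales with càdlàg coefficients. The processes $J,\sigma,\eta,\eta'$ have finitely many jumps on $[0,1]$.

## 3. Empirical CDF of the studentized increments

Fix an integer $k\ge4$. For $x\in\mathbb R^k$, let $\bar x$ be the mean of its coordinates, and put
$$s(x)^2=\frac1k\sum_{l}(x_l-\bar x)^2,\qquad z_l(x)=\frac{x_l-\bar x}{s(x)},\qquad f_\tau(x)=\frac1k\sum_l1\{z_l(x)\le\tau\},$$
with $z_l=0$ when $s=0$. Let $N=\lfloor n/k\rfloor$, and let $\Delta^jX\in\mathbb R^k$ be the $j$th block of $k$ consecutive increments. Define
$$\widehat F_n(\tau)=\frac1N\sum_{j=1}^Nf_\tau(\Delta^jX),\qquad \overline F_n(\tau)=\frac1N\sum_{j=1}^Nf_\tau(\Delta^jS).$$
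The statistic $\widehat F_n$ needs no truncation and no knowledge of $\beta$. Its infeasible counterpart $\overline F_n$ is an average of i.i.d. terms.

Let $U$ be a vector of $k$ independent copies of $S_1$, and set $F_\beta(\tau)=\mathbb Ef_\tau(U)$. This c.d.f. is continuous and strictly increasing on $I=[-\sqrt{k-1},\sqrt{k-1}]$. All three c.d.f.'s coincide outside $I$. For $\beta=2$ we get Thompson's law [11], with density proportional to $(1-\tau^2/(k-1))^{(k-4)/2}$.

## 4. CLT for $\widehat F_n(\tau)$

**Theorem 1.** *Under Assumption A, for every $\beta\in(1,2]$,*
$$\sup_{\tau\in\mathbb R}|\widehat F_n(\tau)-\overline F_n(\tau)|=o_p(n^{-1/2}).$$
*Consequently $\sqrt n(\widehat F_n-F_\beta)$ converges in law in $\ell^\infty(\mathbb R)$ to a centered continuous Gaussian process $Z_\beta$ with covariance $k\operatorname{Cov}(f_\tau(U),f_{\tau'}(U))$.*

The limit has no bias term and depends only on $k$, $\beta$ and the skewness of $S$. The statistic behaves as if the driving process were observed, so the rate is exact.

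**Remark 1.** Leverage gives each increment a skewness of order $n^{-1/2}$. It also makes the increment correlated with the later squared increments in its block. Under studentization the two effects cancel; see (9.9).

## 5. CLT under rough volatility

Rough volatility can create biases of orders $n^{-H},n^{-2H},\dots$. We show that those which matter lie in a known finite-dimensional space.

Let $\psi_0=1,\psi_1,\dots$ be the orthonormal polynomials of $F_2$. For a bounded measurable function $G$, put
$$\Pi_dG(\tau)=G(\tau)+\sum_{m=1}^d\Big(\int_I\psi_m'(t)G(t)\,dt\Big)\int_{-\infty}^\tau\psi_m\,dF_2 .$$
This operator is continuous in the supremum norm. On $I$, its kernel consists of the functions $\int_{-\infty}^\tau P\,dF_2$, where $P$ is a polynomial of degree at most $d$ with $\int P\,dF_2=0$. Applied to $\widehat F_n-F_2$, it removes the first $d$ components of Neyman's smooth test [9].

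**Theorem 2.** *Under Assumption B, for $d\ge3\lfloor1/(2H)\rfloor$,*
$$\sup_\tau|\Pi_d(\widehat F_n-\overline F_n)(\tau)|=o_p(n^{-1/2}).$$
*Consequently $\sqrt n\,\Pi_d(\widehat F_n-F_2)$ converges in law in $\ell^\infty(\mathbb R)$ to $\Pi_dZ_2$.*

Only a lower bound on $H$ is needed to choose $d$.

## 6. Sharpness of the condition on the jumps

**Theorem 3.** *Let $X=S+S'$, where $S'$ is an independent symmetric stable process of index $r\in[\beta/2,\beta)$. There is a continuous deterministic function $G\not\equiv0$ such that*
$$\sup_\tau\big|n^{1-r/\beta}(\widehat F_n-\overline F_n)(\tau)-G(\tau)\big|\xrightarrow{\ \mathbb P\ }0 .$$
*If $\beta=2$, then $\Pi_dG\not\equiv0$ for every $d$.*

Taking $r=\beta/2$ shows that Theorem 1 fails if the exponent in A3 is increased by any amount. Likewise, Theorem 2 does not extend to jumps of infinite variation.

## 7. Empirical CDF with the bipower variation estimator

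We now treat the statistic of [13], with growing blocks and $m_n=k_n$. For $x\in\mathbb R^k$, let
$$V_i(x)=\frac{\pi}{2(k-3)}\sum_{2\le l\le k,\ l\notin\{i,i+1\}}|x_{l-1}x_l| .$$
Let $\widehat F_n^B$ be the empirical c.d.f. of the ratios $x_i/\sqrt{V_i(x)}$, over all $i\le k_n$ and all blocks $x=\Delta^jX$. As in [13], one may first discard the increments exceeding $Cn^{-\varpi}$ times the bipower estimate of volatility for their block, where $\varpi\in(0,1/2)$. The theorem below holds with or without this truncation.

Write $\Phi,\phi$ for the standard normal c.d.f. and density. Put $\Phi_k(\tau)=k^{-1}\sum_i\mathbb E\,\Phi(\tau\sqrt{V_i(U)})$, with $U$ standard normal in $\mathbb R^k$. With $w^n_i=\sqrt n(W_{i/n}-W_{(i-1)/n})$, define
$$Z_n^B(\tau)=\frac1{\sqrt n}\sum_{i=2}^n\Big\{1(w_i^n\le\tau)-\Phi(\tau)+\frac{\tau\phi(\tau)}2\Big(\frac\pi2|w^n_{i-1}w^n_i|-1\Big)\Big\}.$$
By Donsker's theorem and the CLT for 1-dependent sequences, $Z_n^B$ converges in $\ell^\infty(\mathbb R)$ to a centered continuous Gaussian process $Z^B$. Its law involves no unknown parameter.

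**Theorem 4.** *Suppose Assumption C holds and $k_n\asymp n^q$ with $0<q<1/2$. Then, uniformly in $\tau\in\mathbb R$,*
$$\sqrt n\big(\widehat F_n^B(\tau)-\Phi_{k_n}(\tau)\big)=Z_n^B(\tau)-\phi(\tau)\int_0^1\frac{b_t-\eta_t/2}{\sigma_t}\,dt+o_p(1).\tag{7.1}$$
*Hence, in $\ell^\infty(\mathbb R)$,*
$$\sqrt n\Big[\widehat F_n^B(\tau)-\Phi_{k_n}(\tau)-e^{-\tau^2/2}\big(\widehat F_n^B(0)-\tfrac12\big)\Big]\xrightarrow{\ \mathcal L\ }Z^B(\tau)-e^{-\tau^2/2}Z^B(0).\tag{7.2}$$
*If $q>1/4$, then $\Phi_{k_n}$ may be replaced by*
$$\Phi(\tau)+\frac{\tau^2\Phi''(\tau)-\tau\Phi'(\tau)}{8k_n}\Big(\frac{\pi^2}4+\pi-3\Big).$$

The last expression is the centering used in [13]. The drift bias noted there is present in (7.1). However, its shape is known, so (7.2) eliminates it without estimating the drift. The same device is classical for empirical processes with estimated parameters [3].

## 8. Test for local Gaussianity

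Fix $d\ge0$, with $\Pi_0$ the identity. Let $c_\alpha$ be the $(1-\alpha)$-quantile of $\sup_\tau|\Pi_dZ_2(\tau)|$, which can be simulated. Consider the critical region
$$\mathcal C_n=\Big\{\sqrt n\,\sup_\tau|\Pi_d(\widehat F_n-F_2)(\tau)|>c_\alpha\Big\}.$$

**Corollary.** *We have $\mathbb P(\mathcal C_n)\to\alpha$ under Assumption A with $\beta=2$, and under the conditions of Theorem 2. Under Assumption A with $\beta<2$, we have $\mathbb P(\mathcal C_n)\to1$.*

**Remark 2.** Our results do not cover $\beta\le1$ or observation noise. Growing blocks are treated only under Assumption C, and rough volatility only in the form B1.

## 9. Proofs

Constants $C,c>0$ may change from line to line. They do not depend on $n$, $\tau$, the block, or the convex set under consideration. On $\mathbb R^k$, $|\cdot|$ is the maximum norm and $e_i$ is the $i$th unit vector.

When working on block $j$, we write $t=(j-1)k/n$ for its left endpoint. We write $\mathbb E_j,\mathbb P_j$ for conditioning on $\mathcal F_t$, and set $U=U^j=n^{1/\beta}\Delta^jS$. For $0\le s\le k$, put
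$$L_s=n^{1/\beta}(S_{t+s/n}-S_t),\qquad B_s=\sqrt n(W_{t+s/n}-W_t),\qquad u_s=\sigma_{t+s/n}/\sigma_t-1,$$
and define $B'$ from $W'$ in the same way as $B$.

The density $p$ of $S_1$ is smooth and satisfies $|p^{(m)}(y)|\le C_m(1+|y|)^{-1-\beta-m}$; see [16].

### 9.1. Localization

By the usual stopping argument ([5], Lemma 4.4.9), we may assume that $\sigma$, $1/\sigma$ and all locally bounded coefficients are bounded. Under Assumption B, we may also assume that $|\delta^J|\le\Gamma$, and that $\varphi$, $1/\varphi$ and the derivatives of $\varphi$ are bounded.

Suppose $b$ is càdlàg. For fixed $\varepsilon$, the number of blocks on which $b$ oscillates by more than $\varepsilon$ is almost surely bounded in $n$. We can therefore choose $\varepsilon_n\to0$, with $\varepsilon_n\ge1/\log n$, such that
$$\mathbb P(b\text{ oscillates by more than }\varepsilon_n\text{ on more than }\log n\text{ blocks})\to0.\tag{9.1}$$

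### 9.2. Preliminary results

The set $\{z_l>\tau\}$ is convex for $\tau\ge0$, and $\{z_l\le\tau\}$ is convex for $\tau<0$. Thus $f_\tau$ is an average of indicators of convex sets or of their complements.

For convex $A$, define the convex sets $A^\rho=A+[-\rho,\rho]^k$ and $A^{-\rho}=\{x:x+[-\rho,\rho]^k\subset A\}$. If $|x-y|\le\rho$ and $1_A(x)\ne1_A(y)$, then $y\in A^\rho\setminus A^{-\rho}$.

**Lemma 1.** *If a random vector has independent coordinates with densities bounded by $K$, it lies in $A^\rho\setminus A^{-\rho}$ with probability at most $4kK\rho$.*

*Proof.* Enlarge or erode $A$ one coordinate direction at a time. Each line section in that direction is an interval, and it changes by a set of length at most $2\rho$. Apply Fubini's theorem. ∎

The same bound, up to a constant, holds for the Gaussian measure weighted by the absolute value of a polynomial with bounded degree and coefficients.

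The brackets $[f_\tau,f_{\tau'}]$ have squared $L^2$ size at most $F_\beta(\tau')-F_\beta(\tau)$. By the bracketing theorem ([14], Theorem 19.5),
$$\sqrt n(\overline F_n-F_\beta)\xrightarrow{\ \mathcal L\ }Z_\beta\quad\text{in }\ell^\infty(\mathbb R).\tag{9.2}$$
Let $\tau_0<\dots<\tau_n$ be the points of $I$ with $F_\beta(\tau_m)=m/n$.

**Lemma 2.** *Let $\xi^j$ be $\mathcal F_{jk/n}$-measurable vectors with $\mathbb P(|\xi^j-U^j|>n^{-c})\le Cn^{-c}$ for some $c\in(0,1)$. Let $r_n\ge n^{-1/2}$. Let $G_n$ be random functions whose largest oscillation over the intervals $[\tau_m,\tau_{m+1}]$ is $o_p(r_n)$. If*
$$\max_m\Big|N^{-1}\sum_j\mathbb E_jf_{\tau_m}(\xi^j)-F_\beta(\tau_m)-G_n(\tau_m)\Big|=o_p(r_n),$$
*then $\sup_{\tau\in I}|N^{-1}\sum_jf_\tau(\xi^j)-\overline F_n(\tau)-G_n(\tau)|=o_p(r_n)$.*

*Proof.* Put $D_j(\tau)=f_\tau(\xi^j)-f_\tau(U^j)$. By Lemma 1,
$$\mathbb E_jD_j(\tau)^2\le\mathbb P_j(|\xi^j-U^j|>n^{-c})+Cn^{-c}.$$
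The right side does not involve $\tau$. With probability tending to one, its sum over $j$ is at most $v=n^{1-c/2}$.

By Freedman's inequality [4], a martingale with increments bounded by 2 exceeds $x$ in modulus, while its predictable variation is at most $v$, with probability at most $2\exp\{-x^2/(2v+4x/3)\}$. Taking $x=n^{1/2-c/8}$ and a union bound gives
$$\max_m\Big|\sum_j(D_j-\mathbb E_jD_j)(\tau_m)\Big|=o_p(\sqrt n).$$
This proves the claim on the grid. It extends to $I$ by monotonicity, because (9.2) gives $\max_m\{\overline F_n(\tau_{m+1})-\overline F_n(\tau_m)\}=o_p(n^{-1/2})$. ∎

**Lemma 3.** *Let $\tau(\varepsilon)=\sqrt{(k-1)(1-\varepsilon^2)}$, with $\varepsilon$ small.*

*(a) If $\pm x_1>C/\varepsilon$ and $|x_l|\le1$ for $l\ge2$, then $\pm z_1(x)>\tau(\varepsilon)$.*

*(b) The set $\{|z_1|>\tau(\varepsilon)\}$ has standard Gaussian measure $O(\varepsilon^2)$. Under $\prod_l(1+|x_l|)^{-1-\beta}dx$, its measure is $O(\varepsilon^{r'})$ for every $r'<\beta$.*

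*Proof.* Let $m$ be the mean of $x_2,\dots,x_k$. Then $|z_1|>\tau(\varepsilon)$ if and only if
$$\sum_{l\ge2}(x_l-m)^2<\frac{\varepsilon^2}{1-\varepsilon^2}\,\frac{k-1}k\,(x_1-m)^2 .$$
This gives (a). It also forces $|x_3-x_2|\vee|x_4-x_2|\le C\varepsilon|x_1-x_2|$. Integrating over $x_3,x_4$ first leaves at most $C(1\wedge\varepsilon^2|x_1-x_2|^2)$, and (b) follows. ∎

### 9.3. Proof of Theorem 1

Let $\bar b,\bar\eta,\bar\eta'$ be the averages of $b,\eta,\eta'$ over the preceding block, and zero for the first block. Viewed as step functions of time, they converge to $b,\eta,\eta'$ in $L^3(\mathbb P\otimes dt)$. When $\beta<2$, we take $\bar b=b_t$ instead. Put
$$Y_s=\frac{n^{1/\beta}}{\sigma_t}\Big(X_{t+s/n}-X_t-\frac{\bar bs}n\Big)=\int_0^s(1+u_{v-})\,dL_v+\int_0^s\alpha_v\,dv+\widetilde J_s .$$
Here $\alpha_v=n^{1/\beta-1}(b_{t+v/n}-\bar b)/\sigma_t$, and $\widetilde J$ is the rescaled $J$.

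Let $\mathbf Y_s\in\mathbb R^k$ have coordinates $Y_{s\wedge l}-Y_{s\wedge(l-1)}$, and define $\mathbf L_s$ likewise. Set $\xi=\mathbf Y_k$. Then $f_\tau(\Delta^jX)=f_\tau(\xi)$ and $\mathbf L_k=U$.

Write $\gamma=\bar\eta/\sigma_t$ and $\gamma'=\bar\eta'/\sigma_t$. Let $h_2(y)=y^2-1$ and $h_3(y)=y^3-3y$. Put $Q_j=0$ if $\beta<2$, and for $\beta=2$ put
$$Q_j(x)=\frac\gamma{\sqrt n}\Big\{\frac12\sum_ih_3(x_i)+\sum_{l<i}x_lh_2(x_i)\Big\}.$$
The main step is to prove that, uniformly over finite families $\mathcal A$ of convex sets,
$$\frac1N\sum_j\mathbb E\max_{A\in\mathcal A}\Big|\mathbb P_j(\xi\in A)-\mathbb E_j\big[1_A(U)(1+Q_j(U))\big]\Big|=o(n^{-1/2}).\tag{9.3}$$
We use a continuous-time form of Lindeberg's replacement method. To account for the maximum, $A$ is allowed below to be an $\mathcal F_t$-measurable choice from a finite family.

#### 9.3.1. Size of the perturbations

We have $\|u_s\|_2+\mathbb E|\alpha_s|\le Cn^{-1/2}$. The process $L$ is the sum of a square-integrable Lévy martingale and a Lévy process of integrable variation. Hence $\mathbb E\sup_s|\int_0^su_{v-}\,dL_v|\le Cn^{-1/2}$. By A3, for $x\le1$,
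$$\mathbb P\Big(\sum_s|\Delta\widetilde J_s|>x\Big)\le\mathbb E\sum_s\big(1\wedge|\Delta\widetilde J_s|/x\big)\le Cn^{-1/2}x^{-\beta/2}.$$
Therefore
$$\mathbb P\big(\sup_s|Y_s-L_s|>n^{-1/4}\big)\le Cn^{-1/4}.\tag{9.4}$$

Let $\ell_s=n^{-1/2}(\gamma B_s+\gamma'B'_s)$ and $r_s=(1+u_s)^\beta-1-\beta\ell_s$. We claim that
$$N^{-1}\sum_j\sup_s\|r_s\|_{3/2}=o(n^{-1/2}).\tag{9.5}$$
Indeed, $|r_s|\le C|u_s-\ell_s|+Cu_s^2$, and $\|u_s^2\|_{3/2}\le Cn^{-2/3}$ because $u$ is bounded. Split the compensated jumps of $\sigma$ at size $\varepsilon$. The Burkholder–Davis–Gundy (BDG) inequality and Jensen's inequality bound the left side of (9.5) by
$$Cn^{-1/2}\Big(\mathbb E\int_0^1\Big\{|\eta_v-\bar\eta_v|^2+|\eta'_v-\bar\eta'_v|^2+\int_{|x|\le\varepsilon}x^2\nu_v^\sigma(dx)\Big\}dv\Big)^{1/2}+C_\varepsilon n^{-2/3}.$$
Letting $n\to\infty$ and then $\varepsilon\to0$ proves the claim.

#### 9.3.2. Interpolation

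Let $U'$ be an independent copy of $U$, and set $g_A(x)=\mathbb P(x+n^{-4}U'\in A)$. For $s\in[i-1,i]$, put $\theta_s=(i-s+n^{-4\beta})^{1/\beta}$. Let $\mathcal N_s$ be the vector with coordinates
$$n^{-4}U'_l\quad(l<i),\qquad\theta_sU'_i\quad(l=i),\qquad(1+n^{-4\beta})^{1/\beta}U'_l\quad(l>i).$$
Define $v(s,x)=\mathbb P(x+\mathcal N_s\in A)$. This function is continuous in $s$, and smooth with bounded derivatives on each unit interval of time. It satisfies
$$v(0,0)=\mathbb E_jg_A(U),\qquad v(k,\cdot)=g_A,\qquad|\partial_iv|\le C/\theta_s .$$

The function $\Psi=-\partial_sv$ equals the generator of $L$ applied to $v$ in the coordinate $x_i$. Differentiating the stable density gives
$$\Psi(s,x)=\frac1{\beta\theta_s^\beta}\int\mathbb P(x+\mathcal N'_s+\theta_sye_i\in A)\,\chi(y)\,dy,\qquad\chi(y)=-(yp(y))',$$
where $\mathcal N'_s$ is $\mathcal N_s$ with its $i$th coordinate set to zero. The function $\chi$ is bounded, $\int\chi=0$, and $\int(1+|y|)|\chi(y)|\,dy<\infty$. In particular $|\Psi|\le C\theta_s^{-\beta}$. We need two sharper bounds:
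$$\|\Psi(s,\mathbf L_s)\|_3\le C\theta_s^{-\beta+1/3},\qquad\|\Psi(s,\mathbf Y_s)-\Psi(s,\mathbf L_s)\|_3\le C\theta_s^{-\beta}n^{-1/12}.\tag{9.6}$$

The first bound is trivial if $s\le i-1/2$. Otherwise, $\mathbf L_s+\mathcal N_s'$ has independent coordinates with bounded densities. Since $\int\chi=0$, we may subtract from the probability its value at $y=0$. Lemma 1, with $\rho=\theta_s|y|$, then gives $\mathbb E|\Psi(s,\mathbf L_s)|\le C\theta_s^{1-\beta}$.

For the second bound, let $y$ be an independent random variable with density proportional to $|\chi|$. The vector $\mathbf L_s+\mathcal N'_s+\theta_sye_i$ has independent coordinates with bounded densities, because either $s-i+1$ or $\theta_s^\beta$ is at least $1/2$. By Lemma 1 and (9.4), the difference has $L^1$ norm at most $C\theta_s^{-\beta}n^{-1/4}$. In both cases, interpolation with the bound $C\theta_s^{-\beta}$ yields (9.6).

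Since $\int_0^k\theta_s^{-\beta}ds\le C\log n$, it follows that
$$\int_0^k\|\Psi(s,\mathbf Y_s)\|_3\,ds\le C,\qquad\int_0^k\|\Psi(s,\mathbf Y_s)-\Psi(s,\mathbf L_s)\|_3\,ds=o(1).\tag{9.7}$$

Multiplying $dL$ by $1+u>0$ multiplies its generator by $(1+u)^\beta$. Itô's formula therefore gives, with $i=\lceil s\rceil$,
$$\mathbb E_jg_A(\xi)-\mathbb E_jg_A(U)=\mathbb E_j\int_0^k\big\{(\beta\ell_s+r_s)\Psi(s,\mathbf Y_s)+\alpha_s\partial_iv(s,\mathbf Y_s)\big\}ds+\mathbb E_j\sum_s\mathcal J_s .\tag{9.8}$$
Here $\mathcal J_s=v(s,\mathbf Y_s)-v(s,\mathbf Y_s-\Delta\widetilde J_se_i)$, so $|\mathcal J_s|\le C(1\wedge|\Delta\widetilde J_s|/\theta_s)$. This also covers common jumps of $J$ and $S$.

#### 9.3.3. The terms in (9.8)

We bound the $L^1$ norms of the error terms, averaged over $j$. Write $\vartheta_v=\lceil nv\rceil-nv$ for $v\in[0,1]$.

*Volatility remainder.* The term containing $r_s$ is $o(n^{-1/2})$, by Hölder's inequality, (9.5) and (9.7).

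*Drift.* If $\beta<2$, then $\mathbb E|\alpha_s|\le Cn^{1/\beta-3/2}=o(n^{-1/2})$, and $\int_0^k\theta_s^{-1}ds\le C$. If $\beta=2$, the contribution is at most
$$Cn^{-1/2}\,\mathbb E\int_0^1|b_v-\bar b_v|\,\vartheta_v^{-1/2}dv\le Cn^{-1/2}\|b-\bar b\|_{L^3(\mathbb P\otimes dt)}=o(n^{-1/2}).$$

*Jumps.* Put $m_\varepsilon(v)=\int_{|x|\le\varepsilon}|x|^{\beta/2}\nu_v(dx)$. Using $1\wedge y\le y^{\beta/2}$ for the jumps smaller than $\varepsilon$, the contribution is at most
$$\frac{C_\varepsilon}n+Cn^{-1/2}\,\mathbb E\int_0^1m_\varepsilon(v)\vartheta_v^{-1/2}dv\le\frac{C_\varepsilon}n+Cn^{-1/2}\|m_\varepsilon\|_{L^3(\mathbb P\otimes dt)}.$$
The last norm tends to zero with $\varepsilon$, by dominated convergence. So this term is also $o(n^{-1/2})$.

*Leading term.* Since $\|\ell_s\|_{3/2}\le Cn^{-1/2}$, (9.7) lets us replace $\mathbf Y_s$ by $\mathbf L_s$ at a cost of $o(n^{-1/2})$. If $\beta<2$, the resulting term vanishes, because $(B,B')$ is centered and independent of $L$. If $\beta=2$, then $2\Psi(s,\mathbf L_s)=\mathbb E[\partial_i^2g_A(U)\mid\mathcal F_{t+s/n}]$. Gaussian integration by parts turns the term into
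$$\frac\gamma{\sqrt n}\sum_i\Big\{\frac12\mathbb E_j\partial_i^3g_A(U)+\sum_{l<i}\mathbb E_j\partial_l\partial_i^2g_A(U)\Big\}=\mathbb E_j[g_A(U)Q_j(U)].$$

This proves (9.3) with $g_A$ in place of $1_A$. To remove the smoothing, take $\rho=n^{-2}$. Then
$$g_{A^{-\rho}}-Cn^{-2}\le1_A\le g_{A^\rho}+Cn^{-2},$$
and Lemma 1 gives $\|g_{A^{\pm\rho}}(U)-1_A(U)\|_2\le C/n$. Applying the smoothed result to $A^{\pm\rho}$ and using the Cauchy–Schwarz inequality, we obtain (9.3).

#### 9.3.4. Cancellation of the leverage term

Let $\beta=2$. Since $f_\tau$ is symmetric, we may replace $Q_j$ by its symmetrization. Using $h_3(y)=yh_2(y)-2y$, we get
$$\mathbb E_j[f_\tau(U)Q_j(U)]=\frac\gamma{2\sqrt n}\sum_i\mathbb E\Big[f_\tau(U)\Big\{h_2(U_i)\sum_lU_l-2U_i\Big\}\Big]=0.\tag{9.9}$$
To see the last equality, note that $f_\tau$ is invariant under translation by $y(1,\dots,1)$. Hence
$$\mathbb E\Big[f_\tau(U)\,h_2(U_i-y)\exp\Big(y\sum_lU_l-ky^2/2\Big)\Big]$$
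does not depend on $y$. Its derivative at $y=0$ is the $i$th expectation in (9.9).

By (9.3), (9.4) and (9.9), Lemma 2 applies with $G_n=0$ and $r_n=n^{-1/2}$. Together with (9.2), this proves the theorem. ∎

### 9.4. Proof of Theorem 2

Let $M=\lfloor1/(2H)\rfloor$, so that $(M+1)H>1/2$. On each block, clip $b_v-b_t$ at $\pm\varepsilon_n$. By (9.1), this changes $\widehat F_n$ by $o_p(n^{-1/2})$. Let $\xi$ be the vector of increments in the block, after subtracting $b_t/n$ and multiplying by $\sqrt n/\sigma_t$.

**Reduction to a polynomial.** Taylor's formula for $\varphi$ gives $u_s=\sum_{m=1}^M\ell_s^{(m)}+r_s$. Here $\ell_s^{(m)}$ is a homogeneous polynomial of degree $m$ in $R_{t+s/n}-R_t$, with bounded $\mathcal F_t$-measurable coefficients. In every $L^a$, $\ell^{(m)}_s=O(n^{-mH})$ and $r_s=O(n^{-(M+1)H})$. Put
$$\widetilde\xi_i=U_i+\sum_{m=1}^M\int_{i-1}^i\ell_s^{(m)}dB_s,\qquad\rho_j=C\varepsilon_nn^{-1/2}+C\sqrt n\int_t^{t+k/n}\!\!\int\Gamma\,d\mathfrak p .$$
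By the BDG and Markov inequalities, $|\xi-\widetilde\xi|\le\rho_j$ outside an event of probability $O(1/n)$. The variable $\rho_j$ is independent of $\mathcal F_t$ and $\widetilde\xi$. By dominated convergence,
$$\mathbb E(1\wedge\rho_j)\le C\varepsilon_nn^{-1/2}+\frac Cn\int(1\wedge\sqrt n\,\Gamma)\,d\Lambda=o(n^{-1/2}).\tag{9.10}$$
In particular, the first hypothesis of Lemma 2 holds with $c=H/2$.

Given $\mathcal F_t$, the $m$th integral in $\widetilde\xi_i$ lies in the Wiener chaoses of order at most $m+1$ of the increments of $\mathbf W$ over the block. Let $\mathcal H$ be generated by $\mathcal F_t$ and the part of the first chaos orthogonal to $U$. Then $\mathcal H$ is independent of $U$. The $m$th integral is a polynomial in $U$ of degree at most $m+1$, with $\mathcal H$-measurable coefficients. Projecting on Hermite polynomials shows that these coefficients are $O(n^{-mH})$ in every $L^a$.

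Choose $\epsilon=n^{-H+\iota}$, with $\iota>0$ so small that $\epsilon^{M+1}\le n^{-1/2-\iota}$. Outside an event in $\mathcal H$ of probability $O(1/n)$, we have
$$\widetilde\xi=T_\epsilon(U),\qquad T_e(x)=x+\sum_{m=1}^Me^mP_m(x),$$
where $\deg P_m\le m+1$ and the coefficients of $P_m$ are bounded by one.

**Expansion of the density.** We argue as in [1]. For $0\le e\le\epsilon$, the map $T_e$ is $C^1$-close to the identity on $\{|x|\le2\log n\}$. It is therefore injective there, and its image contains $\{|y|\le\log n\}$. On the latter set, the ratio of the image density to the standard normal density is
$$\pi_e(y)=\exp\Big\{\tfrac12\sum_l\big(y_l^2-(T_e^{-1}y)_l^2\big)\Big\}\det DT_e^{-1}(y).$$
The mass outside these sets is smaller than any power of $1/n$.

Differentiate the identity $T_e(T_e^{-1}y)=y$ in $e$. By induction, the $m$th derivative of $T_e^{-1}y$ at $e=0$ is a polynomial of degree at most $m+1$. The $m$th derivative of $\log\pi_e$ at zero thus has degree at most $m+2$, and that of $\pi_e$ has degree at most $3m$. For $e\le\epsilon$, the derivatives of orders up to $M+1$ are bounded by a power of $\log n$. Taylor's formula of order $M$ therefore has remainder $O(\epsilon^{M+1}\log^Cn)=o(n^{-1/2})$.

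Now average over $\mathcal H$ given $\mathcal F_t$. We obtain a polynomial $Q_j$ of degree at most $3M$, with bounded $\mathcal F_t$-measurable coefficients, such that $1+Q_j$ approximates the conditional law of $\widetilde\xi$ as a density relative to the standard normal law. The expected total variation error is $o(n^{-1/2})$, uniformly in $j$. Subtracting a constant no larger than this error, we may assume $\mathbb E_jQ_j(U)=0$.

Next, condition on $\rho_j$ and compare $A$ with $A^{\pm\rho_j}$. The weighted form of Lemma 1 and (9.10) show that (9.3) holds with the present $\xi$ and $Q_j$.

**The form of the bias.** For Gaussian $U$, the vector $z(U)$ is uniform on a sphere and independent of $(\bar U,s(U))$. Given $z_l=\tau$, it has the form
$$\tau v+\sqrt{1-\tau^2/(k-1)}\;w,$$
where $v$ is a fixed vector and $w$ has a symmetric law not depending on $\tau$. Odd powers of $w$ have mean zero. Hence $\mathbb E_j[Q_j(U)\mid z_l=\tau]$ is a polynomial in $\tau$ of degree at most $3M$. It follows that
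$$G_n(\tau):=N^{-1}\sum_j\mathbb E_j[f_\tau(U)Q_j(U)]=\int_{-\infty}^\tau P^{(n)}\,dF_2 ,$$
where $P^{(n)}$ is a polynomial of degree at most $3M$, bounded by $C$ on $I$, with $\int P^{(n)}dF_2=0$.

Lemma 2 gives $\widehat F_n-\overline F_n=G_n+o_p(n^{-1/2})$ uniformly. Since $\Pi_dG_n=0$, the theorem follows from (9.2). ∎

### 9.5. Proof of Theorem 3 and of the Corollary

Let $r_n=n^{r/\beta-1}\ge n^{-1/2}$. The vector $\xi=n^{1/\beta}\Delta^jX$ equals $U$ plus an independent vector of $k$ i.i.d. copies of $S'_{r_n}$. The first hypothesis of Lemma 2 therefore holds for small $c$.

The function $g_\tau(x)=\mathbb Ef_\tau(U+x)$ has derivatives of all orders that are continuous in $\tau$ and bounded uniformly in $\tau$. By Dynkin's formula, $\mathbb Ef_\tau(\xi)-F_\beta(\tau)=r_n(G(\tau)+o(1))$ uniformly, where
$$G(\tau)=c\sum_i\int_0^\infty\{g_\tau(ye_i)+g_\tau(-ye_i)-2g_\tau(0)\}\,y^{-1-r}dy .$$
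This function is continuous. Lemma 2, with $G_n=r_nG$, gives the stated convergence.

To show that $G\not\equiv0$, fix $r'\in(r,\beta)$ and let $\bar g=1-g_{\tau(\varepsilon)}\ge0$. By Lemma 3(b) and the bounds on $p$ and $p''$,
$$\bar g(0)+\sup_{|y|\le1}|\partial_i^2\bar g(ye_i)|\le C\varepsilon^{r'}.$$
By Lemma 3(a), $\bar g(ye_1)\ge c$ for $y>C/\varepsilon$. Splitting the integral at $y=1$ yields
$$-G(\tau(\varepsilon))\ge c\varepsilon^r-C\varepsilon^{r'},$$
which is positive for small $\varepsilon$. If $\beta=2$, every function in the kernel of $\Pi_d$ is $O(\varepsilon^2)$ at $\pm\tau(\varepsilon)$, by Lemma 3(b). Thus $\Pi_dG\not\equiv0$, and Theorem 3 is proved.

We turn to the Corollary. The process $\Pi_dZ_2$ is not identically zero, because $\Pi_d(f_\cdot(U)-F_2)$ has jumps. Its supremum norm therefore has a continuous law, and the claims on the size follow from Theorems 1 and 2.

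If $\beta<2$, Lemma 3(a) shows that $F_\beta$ gives mass at least $c\varepsilon^\beta$ to $\{|\tau|>\tau(\varepsilon)\}$. Hence $F_\beta-F_2$ is not in the kernel of $\Pi_d$. Theorem 1 now gives consistency. ∎

### 9.6. Proof of Theorem 4

Write $k=k_n$, $\delta=n^{-1/2}$ and $\kappa=\delta k^{-1/2}+k/n$. Then $\kappa/\delta$ tends to zero at a polynomial rate.

We write $\zeta\prec x_n$, or $\zeta=O_\prec(x_n)$, if $\mathbb P(|\zeta|>n^\iota x_n)=O(n^{-m})$ for all $\iota,m>0$, uniformly in all indices. Terms written $O(\cdot)$ are also understood outside events of such small probability.

#### 9.6.1. Approximation of the ratios

Call a block exceptional if it contains a jump of $J,\sigma,\eta$ or $\eta'$, or if $b$ oscillates on it by more than $\varepsilon_n$. By (9.1), these blocks affect the c.d.f. by $O_p(k\log n/n)=o_p(\delta)$.

Put $\gamma=\eta_t/\sigma_t$, $\gamma'=\eta'_t/\sigma_t$ and $\mu=(b_t-\eta_t/2)/\sigma_t$. On the other blocks, $\eta$ and $\eta'$ move as continuous Itô semimartingales. The BDG inequality then shows that $\xi=\sqrt n\,\Delta^jX/\sigma_t$ satisfies
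$$\xi_i=U_i(1+w_i)+\lambda_i+O(\varepsilon_n\delta)+O_\prec(k/n),$$
where, with $\bar B'_i=\int_{i-1}^iB'_s\,ds$,
$$w_i=\delta\gamma(B_{i-1}+U_i/2)+\delta\gamma'\bar B_i',\qquad\lambda_i=\delta\mu+\delta\gamma'\int_{i-1}^i(B'_s-\bar B'_i)\,dB_s .$$
The last integral depends only on $B'$ and the Brownian bridges of $B$, so it is independent of $U$. We have
$$w_i\prec\delta\sqrt k,\qquad\lambda_i\prec\delta,\qquad V_i(U)-1\prec k^{-1/2}.$$
In particular, with probability tending to one, no increment in these blocks is truncated.

To expand $V_i(\xi)$, use
$$|U_l(1+w_l)+\lambda_l|=|U_l|(1+w_l)+\lambda_l\operatorname{sgn}U_l+O\big(|\lambda_l|1\{|U_l|\le2|\lambda_l|\}\big).$$
Given the $|U_l|$ and $\lambda_l$, the signs are i.i.d. and symmetric. By Hoeffding's inequality, the middle terms contribute $O_\prec(\delta k^{-1/2})$. The last terms contribute $O_\prec(\delta/k)$, because $k\delta\le1$. Hence
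$$V_i(\xi)=V_i(U)(1+2\bar w_i)+O(\varepsilon_n\delta)+O_\prec(\kappa).$$
Here $\bar w_i$ is the average of $(w_{l-1}+w_l)/2$ over the pairs in $V_i$, with weights proportional to $|U_{l-1}U_l|$.

Let $\omega_i$ be the value of $w_i-\bar w_i$ when $U_i$ is set to zero. The pairs after $i$ have total weight $1-i/k+O_\prec(k^{-1/2})$. With $c_i=(i-(k+1)/2)/k$, it follows that
$$w_i-\bar w_i=\omega_i+\delta\gamma c_iU_i+O_\prec(\kappa).$$
Thus $\xi_i/\sqrt{V_i(\xi)}$ differs by $O(\varepsilon_n\delta(1+|Z_i^*|))$ from
$$Z_i^*=\frac{U_i(1+\omega_i)+\delta\gamma c_iU_i^2+\lambda_i}{\sqrt{V_i(U)}} .$$

Define $Z_i^*$ on all blocks, and let $F_n^*$ be their empirical c.d.f. Up to $o_p(\delta)$, $\widehat F_n^B(\tau)$ lies between the values of $F_n^*$ at $\tau\pm C\varepsilon_n\delta(1+|\tau|)$. Now $(1+|\tau|)\Phi_k'(\tau)\le C$, and $Z_n^B$ is asymptotically equicontinuous. It therefore suffices to prove (7.1) for $F_n^*$.

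With probability tending to one, all $|Z_i^*|$ are below $\log n$, and the other terms in (7.1) are negligible beyond that point. By monotonicity, it is enough to consider a grid of mesh $1/n$ in $[-\log n,\log n]$.

#### 9.6.2. The conditional mean

Put $T=\tau\sqrt{V_i(U)}$. Given $\mathcal F_t$, the triple $(T,\omega_i,\lambda_i)$ is independent of $U_i$. Outside a negligible event, $Z^*_i$ is increasing in $U_i$ on $|U_i|\le3\log n$. It crosses $\tau$ at
$$T-\omega_iT-\delta\gamma c_iT^2-\lambda_i+O_\prec(k/n).$$
We apply $\Phi$ to this expression and expand around $T$.

Change the signs of $U$ and $B'$, keeping the bridges of $B$ fixed. This preserves the joint law and $T$, and reverses the signs of $\omega_i$ and $\lambda_i-\delta\mu$. Their first-order contributions therefore vanish. For any $\iota>0$,
$$\mathbb P_j(Z_i^*\le\tau)=\mathbb E\Phi(T)-\delta\phi(\tau)(\mu+\gamma c_i\tau^2)+O(n^\iota\kappa).$$
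Since $\sum_ic_i=0$, we conclude that
$$\frac1k\sum_i\mathbb P_j(Z_i^*\le\tau)=\Phi_k(\tau)-\delta\mu\phi(\tau)+O(n^\iota\kappa).\tag{9.11}$$

#### 9.6.3. The fluctuations

Let $\bar V=\frac{\pi}{2(k-1)}\sum_{l=2}^k|U_{l-1}U_l|$. Then
$$Z_i^*=U_i/\sqrt{\bar V}+O_\prec(\delta\sqrt k+1/k),\qquad\bar V-1\prec k^{-1/2}.$$
Consider the centered count $\sum_i\{1(U_i\le y)-\Phi(y)\}$. By Bernstein's inequality and a union bound, its increments over intervals of length $O_\prec(k^{-1/2})$ are uniformly $O_\prec(k^{1/4})$. Expanding $\Phi(\tau\sqrt{\bar V})$ around $\bar V=1$, we obtain
$$D_j(\tau):=\sum_i\{1(Z_i^*\le\tau)-1(U_i\le\tau)\}-\frac{\tau\phi(\tau)}2(k-1)(\bar V-1)\prec k^{1/4}+k^{3/2}\delta .$$
Truncate $D_j$ at $n^\iota$ times this bound and apply Azuma's inequality. Uniformly on the grid,
$$\sum_j(D_j-\mathbb E_jD_j)(\tau)\prec\sqrt n\,k^{-1/4}+k,$$
and the right side is polynomially smaller than $\sqrt n$.

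Combine this with (9.11). The average of $\mu$ over the blocks is a Riemann sum for the integral in (7.1). The terms of $Z_n^B$ that straddle two blocks, or lie in the last incomplete block, contribute $o_p(1)$. This proves (7.1). Since $\Phi_k(0)=1/2$, (7.2) follows.

Finally, the first four derivatives of $v\mapsto\Phi(\tau\sqrt v)$ are bounded on $v\ge1/2$, uniformly in $\tau$. For $1<i<k$, $V_i(U)$ has mean one and variance $(\pi^2/4+\pi-3)/k+O(k^{-2})$. Its third and fourth central moments are $O(k^{-2})$. The two edge indices change $\Phi_k$ by $O(k^{-2})$. Taylor's formula thus gives the last expression in the theorem, with a uniform error $O(k^{-2})$. This is $o(n^{-1/2})$ when $q>1/4$. ∎
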